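\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\pa}{\partial}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{From Arbitrary Ghost Symmetries\\ to Multi-Component KP Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe all finite systems of commuting squared eigenfunction (``ghost'')
flows of the one-component KP hierarchy, with no assumption on how the
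eigenfunctions evolve. Near a generic point, and up to a binary
Darboux-B\"acklund transformation, every such system is a multi-component KP
hierarchy whose extra times are functions of the flow parameters. Flows of
rank $r$ need at most $r$ extra times, whatever the number of parameters.
This bound is attained, and neither the transformation nor the nonlinear
change of times can be omitted.
\end{abstract}

\section*{Background on the KP Hierarchy and General Ghost Flows}

Let $\cL=WDW^{-1}$ be a Lax operator with dressing operator
$W=1+\sum_{i\ge1}w_iD^{-i}$, where $D=\pa/\pa x$ and the $w_i$ are formal
power series in $t=(t_1\equiv x,t_2,\dots)$. The KP hierarchy and the
equations for its eigenfunctions $\Phi$ and adjoint eigenfunctions $\Psi$ are
\begin{equation}
\frac{\pa W}{\pa t_n}=-(\cL^n)_-W,\qquad
\frac{\pa\Phi}{\pa t_n}=\cL^n_+(\Phi),\qquad
\frac{\pa\Psi}{\pa t_n}=-(\cL^n_+)^*(\Psi).
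\end{equation}
The coefficients of all these series will depend holomorphically on
parameters $y=(y_1,\dots,y_d)$ in a domain $Y\subset\mathbb C^d$. We put
$\pa_j=\pa/\pa y_j$ and call $W$ a \emph{ghost system} if
\begin{equation}\label{ghost}
\pa_jW=\cM_jW,\qquad \cM_j=\sum_{k=1}^{r_j}\Phi_{jk}D^{-1}\Psi_{jk},
\qquad j=1,\dots,d,
\end{equation}
for some (adjoint) eigenfunctions $\Phi_{jk},\Psi_{jk}$. Thus the flows
$\pa_j\cL=[\cM_j,\cL]$ are squared eigenfunction symmetries \cite{sep}
satisfying the zero-curvature equations. The \emph{rank} of the system is the
least $r$ such that, at each $y$, every linear combination of the $\cM_j$ can
be written with at most $r$ terms $\Phi D^{-1}\Psi$.

Aratyn, Nissimov and Pacheva \cite{anp1} took the operators
$\sum_{k=1}^n\Phi_{n-k+1}D^{-1}\Psi_k$, prescribed the ghost evolution of the
$\Phi_k,\Psi_k$, and obtained the two-component KP hierarchy. Several copies
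of this set of flows give the higher multi-component hierarchies \cite{anp2},
and they form the Cartan subalgebra of a loop algebra of symmetries
\cite{agnp}. Related links between extra times, Darboux transformations and
self-consistent sources appear in \cite{sources}. In \cite{anp1,anp2,agnp} the
flows have a special form from the outset. In Eq.~\eqref{ghost} no such form is
assumed, and no further equation in $y$ is imposed on the eigenfunctions. We
will show that multi-component KP hierarchies nevertheless account for all
ghost systems.

We use the $(N+1)$-component hierarchy \cite{kvdl} in the affine coordinates
$Z^{\alpha\beta}_{il}$ of the big cell of the Sato Grassmannian \cite{sato},
with $\alpha,\beta=0,\dots,N$ and $i,l\ge0$. It requires the span of the
vectors
$z^l{\bf e}_\beta+\sum_{\alpha,i}Z^{\alpha\beta}_{il}z^{-i-1}{\bf e}_\alpha$
to be stable under $\pa/\pa t^{(\gamma)}_n+z^nE_{\gamma\gamma}$, where
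${\bf e}_\alpha$ and $E_{\gamma\gamma}$ are unit vectors and matrix units.
Explicitly,
\begin{equation}\label{ric}
\frac{\pa Z^{\alpha\beta}_{il}}{\pa t^{(\gamma)}_n}
=\delta_{\beta\gamma}Z^{\alpha\beta}_{i,l+n}
-\delta_{\alpha\gamma}Z^{\alpha\beta}_{i+n,l}
+\sum_{k=0}^{n-1}Z^{\alpha\gamma}_{ik}Z^{\gamma\beta}_{n-1-k,l}.
\end{equation}
Each initial matrix determines a unique formal solution, and
$W^\circ=1+\sum_iZ^{00}_{i0}D^{-i-1}$ solves the one-component hierarchy in
$t=t^{(0)}$. The flows of \cite{anp1} are the case $N=1$, with
$\Phi_k=Z^{10}_{k-1,0}$, $\Psi_k=Z^{01}_{0,k-1}$ and squared eigenfunction
potentials $S_{k,l}=Z^{11}_{k-1,l-1}$.

Take holomorphic functions $t^{(\gamma)}_n(y)$ for $1\le\gamma\le N$,
$1\le n\le q_\gamma$. Let $Z(y)$ be a holomorphic solution of the pull-back of
\eqref{ric} along these functions, the other times being fixed. Evolving
$Z(y)$ in $t^{(0)}$ gives an operator $W^\circ(t,y)$, which we call
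\emph{induced}, with $q_1+\dots+q_N$ times. Its Taylor series at any $y^0$ is
obtained by substituting $t^{(\gamma)}_n(y)-t^{(\gamma)}_n(y^0)$ into a single
formal solution of the whole $(N+1)$-component hierarchy.

Finally, two KP solutions are related by a \emph{binary Darboux-B\"acklund
(DB) transformation} if
\begin{equation}\label{DB}
W'=\Bigl(1+\sum_{k=1}^p\Phi'_kD^{-1}\Psi_k\Bigr)W,
\end{equation}
where the $\Phi'_k$ are eigenfunctions of $W'$ and the $\Psi_k$ are adjoint
eigenfunctions of $W$. They may depend on $y$ in any holomorphic way.

\begin{theorem}
Let $W$ be a ghost system of rank $r$. Every point of a dense open subset of
$Y$ has a neighbourhood on which $W$ is a binary DB transform of a solution
induced from an $(N+1)$-component KP hierarchy, with
\[
N\le q_1+\dots+q_N\le r .
\]
Conversely, every binary DB transform of an induced solution is a ghost system.
\end{theorem}

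We first translate these notions into matrices. For a pseudo-differential
operator $P$ put $\langle P\rangle=(Pe^{xz})|_{t=0}$. There are unique monic
differential operators $P_l$, with coefficients independent of $t$, such that
\[
\langle P_lW\rangle=z^l+\sum_{i\ge0}A_{il}z^{-i-1},\qquad l\ge0 .
\]
By Sato's theorem \cite{sato}, $W\mapsto A$ is a bijection from KP solutions to
arbitrary infinite matrices, and $W^\circ$ corresponds to $Z^{00}|_{t^{(0)}=0}$.
The following fact is essentially known (cf.\ \cite{hvdl}).

\begin{lemma}\label{dict}
Eq.~\eqref{DB} holds if and only if $A'-A=\sum_{k=1}^pu_kv_k^T$ for some
holomorphic columns $u_k,v_k$. Likewise, Eq.~\eqref{ghost} holds if and only if
$\pa_jA$ is a sum of $r_j$ such products.
\end{lemma}

\begin{proof}
Put $M=W'W^{-1}-1$. If $Q$ is a differential operator, $\langle QW\rangle$ is a
combination of the $\langle P_lW\rangle$. Splitting $P'_l(1+M)$ into its
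differential and negative parts therefore gives
\begin{equation}\label{diffA}
\sum_i(A'-A)_{il}z^{-i-1}=\langle(P'_lM)_-W\rangle .
\end{equation}
A term $\Phi'D^{-1}\Psi$ contributes
$(P'_l\Phi')(0)\,\langle D^{-1}\Psi W\rangle$, which is a product $uv^T$. Here
$v$ and $u$ are invertible triangular transforms of the Taylor coefficients of
$\Phi'(x,0,\dots)$ and $\Psi(x,0,\dots)$. These coefficients can be prescribed
freely, so every product $uv^T$ arises.

The right-hand sides of \eqref{diffA} determine $M$ at $t_2=t_3=\dots=0$.
Moreover, $M$ and every $\Phi'D^{-1}\Psi$ obey the same linear equations
$\pa M/\pa t_n=(\cL'^{\,n}_+M-M\cL^n_+)_-$. This proves the first claim. The
second is the same calculation to first order in $W'-W$.
\end{proof}

So DB equivalence means equality of $A$ modulo matrices of finite rank, and
$r$ is the largest rank of a directional derivative of $A$.

\section*{Linear System for the Ghost Flows}

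We now show that, modulo finite rank, the derivatives of $A$ are governed by a
linear system of Cauchy-Kovalevskaya type. To \emph{shrink} $Y$ means to
replace it by a polydisc inside it, in the coordinates in use. We will do so
finitely many times. Since we may start from any open subset of $Y$, the
resulting statement holds near each point of a dense open set.

Let $\cO$ and $F$ be the holomorphic and the meromorphic functions on $Y$, and
put $\pa\equiv\pa_1$. The ring $F[\pa]$ is a left and right principal ideal
domain, so its finitely generated torsion-free modules are free. An element of
a module is torsion exactly when it lies in a finite-dimensional $\pa$-stable
subspace. Tensor products in this section are over $F$, with $\pa$ acting by
the Leibniz rule.

\begin{lemma}\label{parts}
Let $\cP,\cQ$ be torsion-free $F[\pa]$-modules, and let
$v_1,\dots,v_m\in\cQ$ be independent over $F[\pa]$. If
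$\eta\in\cP\otimes\cQ$ satisfies $\pa\eta=\sum_ap_a\otimes v_a$, then $\eta=0$
and all $p_a=0$.
\end{lemma}

\begin{proof}
We may assume $\cQ$ is free with a finite basis $n_b$. Write
$v_a=\sum_bP_{ab}n_b$. For each $b$, the integration by parts map
$p\otimes\sum_cQ_cn_c\mapsto Q_b^*p$ vanishes on $\pa(\cP\otimes\cQ)$. Hence
$\sum_aP^*_{ab}p_a=0$. The matrix $(P_{ab})$ has a right inverse over the skew
field of fractions of $F[\pa]$. Clearing denominators and taking adjoints, we
find a nonzero operator that kills every $p_a$. So $p_a=0$ and $\pa\eta=0$.
The terms of $\eta$ with the highest derivatives of the $n_b$ then show that
$\eta=0$.
\end{proof}

\begin{proposition}\label{linear}
Make a suitable linear change of $y$, shrink $Y$, and subtract a suitable
matrix of finite rank from $A$. Then there are holomorphic infinite columns
$f_1,\dots,f_p$ and $g_1,\dots,g_m$, with $m\le r$, such that:
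\begin{enumerate}
\item[(i)] the $f_i$ and the $\pa^ng_a$, $n\ge0$, are linearly independent
over $F$;
\item[(ii)] every column of every $\pa_jA$ is an $\cO$-linear combination of
the $f_i$;
\item[(iii)] the lists $f=(f_i)$ and $g=(g_a)$ satisfy, with matrices over $\cO$,
\begin{equation}\label{sys}
\pa_jf=U_jf+U'_jg,\qquad \pa_jg=V_j\,\pa g+V'_jg+V''_jf .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cC_k$ be the $F$-span of the derivatives of order at most $k$ of the
columns of $\pa_1A,\dots,\pa_dA$. It is finite-dimensional. Put
$\cC=\bigcup_k\cC_k$, and define $\cR_k,\cR$ in the same way from the rows.
Then $\pa_jA\in\cC\otimes\cR$.

\emph{Choice of direction.} The graded spaces of $\cC$ and $\cR$ are finitely
generated over $F[\xi_1,\dots,\xi_d]$, where $\xi_j$ is induced by $\pa_j$.
They have finitely many associated primes. Each of these, except
$(\xi_1,\dots,\xi_d)$, meets $\sum_j\mathbb C\xi_j$ in a proper subspace. After
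a linear change of $y$, the element $\xi_1$ avoids these subspaces, so it has
finite-dimensional kernel on both graded modules. Thus there is $k_0$ with
\begin{equation}\label{inj}
v\in\cC_k\setminus\cC_{k-1},\quad k\ge k_0\quad\Longrightarrow\quad
\pa v\notin\cC_k ,
\end{equation}
and likewise for $\cR$.

\emph{Removal of torsion.} By \eqref{inj}, the $F[\pa]$-torsion $T$ of $\cC$
lies in $\cC_{k_0-1}$. It is stable under each $\pa_j$, because
$S+\pa_jS$ is $\pa$-stable whenever $S$ is. The reduced echelon basis of $T$
consists of constant vectors: their derivatives lie in $T$ and vanish at all
pivots. This basis defines a constant projection $\Pi$ with kernel $T$, and
$A-\Pi A$ has finite rank. Replace $A$ and $\cC_k$ by $\Pi A$ and $\Pi\cC_k$,
and treat the rows in the same way. Now $\cC$ and $\cR$ are torsion-free,
\eqref{inj} persists, and $\pa A$ still has rank at most $r$.

\emph{Minimal rank.} Subtract from $A$ an element of $\cC\otimes\cR$ chosen to
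minimize the rank of $\pa A$. Write
\[
\pa A=\sum_{a=1}^{m_0}u_a\otimes v_a,\qquad m_0\le r,
\]
with $m_0$ equal to this rank. The $v_a$ are independent over $F[\pa]$.
Otherwise they would generate a free module of smaller rank, and the relation
$u\otimes Pv\equiv P^*u\otimes v$ modulo $\pa(\cC\otimes\cR)$ would lower $m_0$.

Let $\cC'$ consist of those $w\in\cC$ with $Pw\in\sum_aF[\pa]u_a$ for some
nonzero $P\in F[\pa]$. It has rank at most $m_0$, and $\cC/\cC'$ is
torsion-free. Project the identity
\[
\pa(\pa_jA)=\sum_a\pa_ju_a\otimes v_a+\sum_au_a\otimes\pa_jv_a
\]
to $(\cC/\cC')\otimes\cR$. Lemma~\ref{parts} gives $\pa_jA\in\cC'\otimes\cR$
and $\pa_ju_a\in\cC'$. Differentiating $Pw=\sum_aP_au_a$ now gives
$P\pa_jw\in\cC'$. Hence $\cC'$ is stable under every $\pa_j$.

\emph{Choice of basis.} Put $\cC'_k=\cC'\cap\cC_k$. For $k\ge k_0$ the map
$\cC'_k/\cC'_{k-1}\to\cC'_{k+1}/\cC'_k$ induced by $\pa$ is injective. Lifts of
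a basis of $\cC'_k/\cC'_{k-1}$ are therefore independent over $F[\pa]$, so this
space has dimension at most $m_0$. Hence the maps are bijective from some
index on. Take $k$ beyond this index and so large that $\cC'_{k-1}$ contains
the columns of all $\pa_jA$. Let $f$ be a basis of $\cC'_{k-1}$, and let $g$
lift a basis of $\cC'_k/\cC'_{k-1}$. Then (i)--(iii) hold over $F$.

The entries of any one element of $\cC$ or $\cR$ have a common denominator. We
have used finitely many such elements and finitely many coefficients, so
shrinking $Y$ makes all of them holomorphic.
\end{proof}

\section*{Wave Functions for the Ghost Flows}

Next we construct a complete set of formal Baker-Akhiezer solutions of
\eqref{sys}. The method adapts the Hukuhara-Turrittin reduction of ordinary
differential systems \cite{wasow}, with $\pa^{-1}$ as the small parameter.
For two independent variables, related fractional-derivative series were
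constructed by Grigoriev \cite{grig}.

In this section $j$ runs over $2,\dots,d$. Let $E_q$ be the algebra of series
$\sum_{k\le k_0}h_k\pa^{k/q}$, $h_k\in\cO$, with the generalized Leibniz rule.
It satisfies $\ord[P,Q]\le\ord P+\ord Q-1$, and $\pa_j$ acts on it
coefficientwise. A \emph{$q$-module} is a free left $E_q$-module of finite rank
with commuting operators $\nabla_j$ such that
$\nabla_j(Pv)=(\pa_jP)v+P\nabla_jv$.

A \emph{phase} of degree $n$ is a polynomial $\theta=\sum_{k=1}^n\theta_k(y)z^k$
with $\pa\theta_n$ nowhere zero. The operator $\pa$ is invertible on
\[
\cV_\theta=\cO((z^{-1}))\,e^{\theta}.
\]
With $\nabla_j=\pa_j$, this space is a $1$-module with basis $z^ke^\theta$,
$0\le k<n$. Suppose $\theta_n=y_1$. Then $\pa$ acts on the coefficient of
$e^\theta$ as $z^n+T$, where $T=\pa+\sum_{k<n}(\pa\theta_k)z^k$. For $q$
dividing $n$, the binomial series
\begin{equation}\label{root}
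\pa^{k/q}=z^{nk/q}\,(1+z^{-n}T)^{k/q}
\end{equation}
makes $\cV_\theta$ a $q$-module of rank $n/q$. (The Leibniz rule holds because,
order by order, it is a polynomial identity in the exponent.)

\begin{proposition}\label{wkb}
Let $\cE$ be a $1$-module with a basis $g=(g_1,\dots,g_m)$ such that
$\nabla_jg=B_jg$ and $\ord B_j\le1$. After shrinking $Y$, it is isomorphic to
$\cV_{\theta^{(1)}}\oplus\dots\oplus\cV_{\theta^{(N)}}$ for some phases whose
degrees add up to $m$.
\end{proposition}

\begin{proof}
Only the isomorphism needs proof, since the degrees are the ranks of the
summands.

\emph{(a) Slopes.} More generally, let $\cE$ be a $q$-module of rank $m$. Fix a
reference phase $\theta$ of degree $q$ with $\theta_q=y_1$. Define $b_j\in E_q$
by $\pa_je^\theta=b_je^\theta$, so that $\ord b_j<1$. Put
$\nabla^\theta_j=\nabla_j-b_j$. On any $q$-module the commutator of two of these
operators is multiplication by one and the same element of $E_q$. That element
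kills $e^\theta$, so it is zero. The $\nabla_j^\theta$ obey the Leibniz rule for
the derivations $\pa^\theta_j=\pa_j-\operatorname{ad}b_j$, and
$\operatorname{ad}b_j$ strictly lowers the order. From now on write
$\nabla^\theta_jg=B_jg$. Then
\begin{equation}\label{flat}
\pa^\theta_iB_j-\pa^\theta_jB_i+[B_j,B_i]=0 ,
\end{equation}
and a change of basis $g\to Gg$ replaces $B_j$ by
$(\pa^\theta_jG+GB_j)G^{-1}$.

The \emph{slope} of the basis is the least $s\ge0$ for which there are weights
$\omega_a$ with
\begin{equation}\label{wts}
o_{ab}\equiv\max_j\ord(B_j)_{ab}\le s+\omega_a-\omega_b .
\end{equation}
It is the maximum of $0$ and the means of the $o_{ab}$ around cycles of
distinct indices. Indeed, for this $s$ one can take for $\omega_a$ the maximum
of $\sum(o-s)$ over paths starting at $a$. Thus $s\in\frac1{q\,m!}\mathbb Z$.
If $\nu$ is the denominator of $qs$, these weights lie in
$\frac1{q\nu}\mathbb Z$.

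Let $(\Lambda_j)_{ab}$ be the coefficient of $\pa^{s+\omega_a-\omega_b}$ in
$(B_j)_{ab}$. In the basis $\pa^{-\omega_a}g_a$ of
$\cE'=E_{q\nu}\otimes_{E_q}\cE$ we have $B_j=\Lambda_j\pa^s+\text{lower terms}$.
If $s>0$, Eq.~\eqref{flat} shows that the $\Lambda_j$ commute.

\emph{(b) If \eqref{wts} holds with $s>0$ and all $\Lambda_j$ are nilpotent,
then $\cE$ has a basis of slope less than $s$.} Grade the indices $a$ by the
class of $\omega_a$ modulo $1/q$. Each $\Lambda_j$ shifts this grading by $s$,
so the common kernels of their products are graded. After shrinking, a
homogeneous basis makes all $\Lambda_j$ strictly triangular. It lifts to a
basis $\sum_bG_{ab}\pa^{\tilde\omega_a-\omega_b}g_b$ of $\cE$, with
$G_{ab}\in\cO$ and exponents in $\frac1q\mathbb Z$. In the new basis every cycle
contains an entry for which \eqref{wts} is strict.

\emph{(c) Splitting for $s>0$.} After shrinking, the joint eigenvalues
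$c=(c_2,\dots,c_d)$ of the $\Lambda_j$ are holomorphic and are separated by a
constant linear combination $\Lambda$ of the $\Lambda_j$. Work in $\cE'$, make
$\Lambda$ block diagonal, and let $B$ be the same combination of the $B_j$.
A change of basis $1+H\pa^{-k}$, $k>0$, alters the term of order $s-k$ in $B$ by
$[H,\Lambda]$ and alters no higher term. As $\operatorname{ad}\Lambda$ is
invertible on off-diagonal blocks, we can make $B$ block diagonal, order by
order.

An equation $\pa^\theta U+UB''=B'U$, where the leading matrices of $B'$ and
$B''$ have disjoint spectra, forces the leading coefficient of $U$ to vanish.
Hence it forces $U=0$. By \eqref{flat}, this applies to the off-diagonal blocks
of every $B_j$. It also applies to morphisms. So $\cE'=\bigoplus_c\cE'_c$, and
there are no nonzero morphisms between blocks with different eigenvalues.

Let $\sigma$ multiply $\pa^{1/q\nu}$ by a primitive $\nu$-th root of unity. It
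acts on $\cE'$, commutes with the $\nabla_j^\theta$, and has fixed part $\cE$.
It multiplies $\pa^s$ by a primitive $\nu$-th root of unity $\epsilon$, so
$\sigma\cE'_c=\cE'_{\epsilon c}$. The nonzero eigenvalues thus form orbits of
length $\nu$. Taking invariants gives an isomorphism of $q$-modules
\begin{equation}\label{split}
\cE\simeq\cE_0\oplus\bigoplus_c\cE'_c ,\qquad \cE_0=\cE\cap\cE'_0,
\end{equation}
with one $c$ from each nonzero orbit. Here $\cE_0$ is the image of a projector
of $\cE$ of weighted order zero. Choose a homogeneous basis of the image of its
leading matrix, lift it as in (b), and apply the projector. This gives a basis
of $\cE_0$ of slope at most $s$.

\emph{(d) If $s<1$, then after shrinking $\cE$ is a direct sum of $q$-modules
$\cV_\varphi$, where each $\varphi$ has top coefficient $y_1$ and degree
divisible by $q$.} We use induction on $m$, for all $q$ and $\theta$ at once.
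For fixed $m$ and $q$ we use induction on $s\in\frac1{q\,m!}\mathbb Z_{\ge0}$.

Let $s=0$, so that $\nu=1$. The order zero part of \eqref{flat} is the
compatibility condition of $\pa_jG+G\Lambda_j=0$. An invertible solution $G$
makes all $B_j$ of negative order. If $B_j=H_j\pa^{-k}+\dots$ with $k>0$, then
\eqref{flat} gives $\pa_iH_j=\pa_jH_i$. Hence $H_j=\pa_jH$ on the same polydisc,
and the change of basis $1-H\pa^{-k}$ removes this term. In the limit all
$B_j=0$, that is, $\cE\simeq\cV_\theta^{\,m}$.

Let $0<s<1$. If all $\Lambda_j$ are nilpotent, apply (b). If there are at least
two joint eigenvalues, apply the induction hypothesis to the summands of
\eqref{split}. They have smaller rank: $\cE_0$ as a $q$-module, and $\cE'_c$ as
a $q\nu$-module with reference phase $\theta(y,z^\nu)$.

There remains the case of a single eigenvalue $c\ne0$, which forces $\nu=1$.
The trace $\tr[B_j,B_i]$ is a sum of commutators of scalar operators, so its
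order is at most $2s-1<s$. The trace of \eqref{flat} therefore gives
$\pa_ic_j=\pa_jc_i$, and so $c_j=\pa_jh$. Replace $\theta$ by $\theta+hz^n$,
where $n=qs<q$. By \eqref{root}, the coefficient of the exponential in
$b_je^\theta$ changes only by $O(z^{n-1})$ when the old $b_j$ is kept, whereas
$\pa_j\theta$ changes by $c_jz^n$. Hence the new $b_j$ is
$b_j+c_j\pa^s+\text{lower terms}$. The new leading matrices $\Lambda_j-c_j$ are
nilpotent, and (b) lowers the slope. This proves (d).

\emph{(e) Order one.} Return to the module of the proposition, with $q=1$,
$\theta=y_1z$, zero weights and $s=1$ in \eqref{wts}. By (c) we may assume there
is a single joint eigenvalue $c$. After shrinking, make the $\Lambda_j$
triangular. The order one part of the trace of \eqref{flat} is then
\[
\pa_ic_j-\pa_jc_i+c_j\pa c_i-c_i\pa c_j=0 ,
\]
as in Gabber's trace argument \cite{gabber}. So the vector fields
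$\pa_j-c_j\pa$ commute, and they have a common first integral $\tilde y_1$ with
$\pa\tilde y_1\ne0$. Use $(\tilde y_1,y_2,\dots,y_d)$ as coordinates. This
multiplies $\pa$ by an invertible function, leaves the algebra $E_1$ unchanged,
and replaces $\nabla_j$ by $\nabla_j-c_j\pa$. The leading matrices become
nilpotent, so (b) and (d) apply. The resulting modules $\cV_\varphi$ and
isomorphisms remain such in the original coordinates.
\end{proof}

\section*{Embedding of Ghost Systems into Multi-Component KP Hierarchy}

We now prove the direct part of the Theorem by building a point of the
multi-component Grassmannian from these wave functions. Let $\cU$ be the free
$\cO$-module spanned by the $f_i$ and the $\pa^ng_a$ of
Proposition~\ref{linear}. It is stable under all $\pa_j$. Over $\cO[\pa]$ it has
generators $f,g$ and defining relations $(\pa-U_1)f=U'_1g$. Hence
\[
\cE=E_1\otimes_{\cO[\pa]}\cU,\qquad
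\nabla_j(P\otimes u)=\pa_jP\otimes u+P\otimes\pa_ju ,
\]
is a $1$-module with basis $g$, in which $f=(\pa-U_1)^{-1}U'_1g$ has negative
order. By \eqref{sys}, Proposition~\ref{wkb} applies. It gives an isomorphism
\begin{equation}\label{rho}
\rho:\cE\to\cV=\bigoplus_{\gamma=1}^N\cV_{\theta^{(\gamma)}},\qquad
\theta^{(\gamma)}=\sum_{n=1}^{q_\gamma}t^{(\gamma)}_n(y)z^n,\qquad
\sum_\gamma q_\gamma=m\le r .
\end{equation}
The coefficients of the phases will be the new times. We also write $\rho$ for
the resulting map $\cU\to\cV$, which commutes with all $\pa_j$.

Let $\cV_-=\bigoplus_\gamma z^{-1}\cO[[z^{-1}]]e^{\theta^{(\gamma)}}$. Operators
of order at most $0$ preserve it. Multiplying $\rho$ by a negative power of
$z$, we may assume $\rho(g_a)\in\cV_-$, and then also $\rho(f_i)\in\cV_-$. Every
element of $\cE$ is an element of $\sum_a\cO[\pa]g_a$ plus terms of negative
order. So the induced map
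\[
\rho_+:\cU\to\cV/\cV_-\simeq\cO[z]^N
\]
is surjective, and its kernel $\cK$ is a direct summand of $\cU$. The space
$\cV_-$ is finitely generated over the operators of order at most $0$, so
$\rho^{-1}(\cV_-)$ has bounded order. Hence $\cK$ lies in the span of finitely
many basis vectors of $\cU$. After shrinking it is free of some finite rank
$\kappa$. To reach the big cell we must remove this kernel.

\begin{lemma}\label{ck}
Near any point $y^0$ there is an $\cO$-linear map $\lambda:\cU\to\cO^\kappa$
that commutes with all $\pa_j$ and is bijective on $\cK$.
\end{lemma}

\begin{proof}
Choose a linear map $\lambda^0:\cU\to\mathbb C^\kappa$ with
$\lambda^0(hu)=h(y^0)\lambda^0(u)$ for $h\in\cO$. As $\cK$ is a direct summand,
we can take it to be bijective on the fibre of $\cK$ at $y^0$ and to vanish on
all but finitely many basis vectors of $\cU$. The formal series
\[
\lambda(u)=\sum_{\mu\in\mathbb Z_{\ge0}^d}
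\lambda^0(\pa_1^{\mu_1}\cdots\pa_d^{\mu_d}u)\,\frac{(y-y^0)^\mu}{\mu!}
\]
is $\cO$-linear and commutes with the $\pa_j$. So $\lambda(f),\lambda(g)$ solve
\eqref{sys}. On the $y_1$-line through $y^0$, $\lambda(g)$ is polynomial and
$\lambda(f)$ solves a linear ordinary differential equation, so both converge.
The Cauchy-Kovalevskaya theorem, applied to \eqref{sys} for $j=2,\dots,d$ in
turn, gives convergence near $y^0$. Bijectivity on $\cK$ persists nearby.
\end{proof}

The submodule $\cU'=\ker\lambda$ is stable under all $\pa_j$, and $\rho_+$ maps
it bijectively onto $\cO[z]^N$. Let $a_l$ be the $l$-th column of $A$. The form
$\sum_j\lambda(\pa_ja_l)\,dy_j$ is closed. So on a polydisc there is
$k_l\in\cK$ with $\pa_j\lambda(k_l)=\lambda(\pa_ja_l)$ for all $j$. Let $A'$ be
the matrix with columns $a'_l=a_l-k_l$. Then $A-A'$ is a sum of $\kappa$
products $uv^T$, and $\pa_ja'_l\in\cU'$. Define
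\[
\chi_l=\pa^{-1}\rho(\pa a'_l)=\pa^{-1}\rho(\pa a_l)-\rho(k_l).
\]
By Proposition~\ref{linear}(ii), $\chi_l\in\cV_-$. Also
$\pa_j\chi_l=\rho(\pa_ja'_l)$, because the two sides agree after applying
$\pa$, which is injective on $\cV$.

Read a column $(u_i)$ as the series $\sum_iu_iz^{-i-1}$, and drop the
exponentials in $\cV$. Consider the $\cO$-span in $\cO((z^{-1}))^{N+1}$ of
\begin{equation}\label{span}
\bigl(z^l+a'_l,\ \chi_l\bigr)\quad(l\ge0),\qquad\qquad
\bigl(u,\ \rho(u)\bigr)\quad(u\in\cU').
\end{equation}
The polynomial parts of these vectors are $(z^l,0)$ and $(0,\rho_+(u))$. So the
span projects bijectively onto $\cO[z]^{N+1}$. It therefore has holomorphic
affine coordinates $Z^{\alpha\beta}_{il}(y)$, and $Z^{00}=A'$. The operators
\[
\pa_j+\operatorname{diag}\bigl(0,\pa_j\theta^{(1)},\dots,\pa_j\theta^{(N)}\bigr)
\]
send vectors of both kinds in \eqref{span} to vectors of the second kind, so
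they preserve the span. This is precisely the pull-back of \eqref{ric} along
the functions $t^{(\gamma)}_n(y)$. Thus $A'$ is the matrix of an induced
solution with $m\le r$ times. The original matrix differs from $A'$ by finite
rank, and Lemma~\ref{dict} completes the proof of the direct part.

Two special cases lead to the hierarchy of \cite{anp1}. For $r=1$ the single
time $t^{(1)}_1$ suffices. For $d=1$ and $m>0$ we may take $\cV=\cV_{y_1z^m}$ in
\eqref{rho}. So any single ghost flow is, locally and up to a binary DB
transformation, trivial or the flow $\pa/\pa t^{(1)}_m$ of the two-component
hierarchy.

\section*{From Multi-Component KP Hierarchy Back to Ghost Flows}

Let $Z(y)$ define an induced solution with $q=\sum_\gamma q_\gamma$ times.
Denote by $p^\gamma_l$ the $l$-th column of $Z^{0\gamma}$, for $\gamma\ge1$. For
any vector field $X$ on $Y$, Eq.~\eqref{ric} gives
\begin{equation}\label{cols}
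X(Z^{00})\equiv0,\qquad
X(p^\gamma_l)\equiv\sum_{n=1}^{q_\gamma}X(t^{(\gamma)}_n)\,p^\gamma_{l+n},
\end{equation}
column by column, modulo the $\cO$-span of the $q$ vectors $p^\beta_k$ with
$k<q_\beta$. By Lemma~\ref{dict}, an induced solution is thus a ghost system of
rank at most $q$. A transformation \eqref{DB} adds at most $2p$ products to each
derivative of $A$. This proves the converse part of the Theorem.

The two parts together give an exact count. \emph{The least number of times
needed to represent $W$ on some open set equals the least rank of a ghost
system that is DB equivalent to $W$ on some open set.}

We now show that the Theorem is sharp in three respects. By Lemma~\ref{dict}
it is enough to exhibit matrices $A(y)$. We take $d=2$.

\medskip
\emph{The DB transformation is necessary.} Let the first column of $A$ list all
monomials in $y_1,y_2$, and let the other columns vanish. This is a ghost system
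of rank one. The columns of the derivatives of $A$ of orders $1,\dots,k$ span a
space of dimension $k(k+3)/2$ over $F$. For an induced solution this dimension
is at most $kq$, by \eqref{cols}. So $A$ is not induced on any open set.

\medskip
\emph{All $r$ extra components can be necessary, and so can nonlinear times.}
Let $x_1(y),\dots,x_r(y)$ have pairwise independent differentials. Split the
index set into $r$ infinite blocks and put
\[
A=\bigoplus_{a=1}^rH(x_a),\qquad H(x)_{il}=\frac{x^{i+l+1}}{i+l+1}.
\]
Then $H'(x)=hh^T$ with $h=(1,x,x^2,\dots)^T$, so the rank is $r$. Suppose that
$A=Z^{00}+K$ on some open set, with $K$ of finite rank. Discarding constant
times, we may assume that every $t^{(\gamma)}_{q_\gamma}$ is non-constant. Let
$\cP$ be the $F$-span of all $p^\gamma_l$. By \eqref{cols} it is stable under
differentiation and contains the columns of the derivatives of $Z^{00}$.

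Fix $a$, take coordinates $(x_a,y')$, and put $\pa=\pa/\pa x_a$,
$X=\pa/\pa y'$. Let $h_a$ be $h(x_a)$ placed in the $a$-th block. Keep only the
columns of that block and reduce them modulo $\cP$. This gives
$\pa\bar K=\bar h_a\otimes h$. The vector $h$ is not $F[\pa]$-torsion. Factor
out the torsion in both tensor factors and apply Lemma~\ref{parts}: we get
$Ph_a\in\cP$ for some nonzero $P\in F[\pa]$. The vectors $\pa^nPh_a\in\cP$ are
linearly independent. Each is $F[X]$-torsion, because $X$ kills all $\pa^kh_a$.

If $X(t^{(\gamma)}_{q_\gamma})\not\equiv0$ for every $\gamma$, then \eqref{cols}
shows that $\cP$ is finitely generated over $F[X]$. Its torsion would then be
finite-dimensional, a contradiction. So for each $a$, one of the top times
$t^{(\gamma)}_{q_\gamma}$ is a non-constant function of $x_a$. Different $a$
require different $\gamma$, whence $N\ge r$. If, for instance, $x_1=y_1+y_2^2$,
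the corresponding time cannot be linear in $y$.

\section*{Conclusions and Outlook}

The constructions of \cite{anp1,anp2,agnp} produce multi-component KP
hierarchies from specially chosen ghost flows. We have proved that, locally and
generically, there are no other commuting ghost flows, apart from those obtained
by a change of times and a binary Darboux-B\"acklund transformation. The new
times appear as coefficients of the phases of formal wave functions. Their
minimal number is the minimal rank in the Darboux-B\"acklund class.

Two questions remain open. The proof excludes a nowhere dense set of parameters,
which contains the points where eigenvalues of the leading matrices collide, and
we have no normal form there. Also, an infinite family of flows is covered only
finitely many flows at a time. It would be interesting to know when the
resulting representations can be chosen compatibly.

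\end{document}
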